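\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\cinfc}{C^\infty_c}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\mathop{\mathrm{Res}}\limits_{z=0}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\si}{\sigma}
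\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE RESIDUE THEOREM\\ FOR LIE GROUPOID ACTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
An action of a Lie groupoid on a submersion gives rise to an extension of crossed products of pseudodifferential operators. Perrot computed its connecting map, on cyclic cohomology classes localized at an isotropic submanifold, by residues of zeta-functions. We give a short proof of his theorem. A linear change of the covariable makes the phase of the trace bilinear. The continuation of the zeta-functions, the simplicity of their poles and the locality of their residues then follow from one elementary integral. The proof only requires clean fixed points, which is weaker than the original non-degeneracy hypothesis.
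\end{abstract}

\vskip 0.5cm
\noindent {\bf Keywords:} Lie groupoids, excision, cyclic cohomology, residues.\\
\noindent {\bf MSC 2020:} 19D55, 19K56, 58J42.

\section{Introduction}

The subject of this note is the index problem for pseudodifferential operators twisted by a Lie groupoid. Let $G\rightrightarrows B$ act on a surjective submersion $\pi:M\to B$. Neither properness nor an invariant metric is assumed. The fibrewise operators of order $\leq 0$, crossed with $G$, form an algebra $\Ec$, and the leading symbol gives an extension
$$
(E):\quad 0\to\Bc\to\Ec\to\Ac\to 0\ ,
$$
with $\Bc=\cinfc(B,\CL^{-1}_c(M))\rtimes G$ and $\Ac=\cinfc(S^*_\pi M)\rtimes G$. Cuntz and Quillen \cite{CQ97} attach to it a connecting map $E^*$ in periodic cyclic cohomology. Nistor \cite{Ni} showed that this map is dual to the index map $K_1(\Ac)\to K_0(\Bc)$, so a formula for $E^*$ is a higher index formula.

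For a closed manifold and the trivial group, the image of the operator trace is described by the Radul cocycle \cite{Ra}, the Wodzicki residue \cite{Wo} of $P_0[\ln Q,P_1]$. Perrot extended this to families in \cite{P09} and to groupoid actions in \cite{P14}. In the latter paper a trace map $\tau_*$ produces cyclic cohomology classes of $\Bc$ from those of $\Cc=\cinfc(B)\rtimes G$. The main result, \cite[Theorem 5.6]{P14}, computes $E^*\tau_*$ on localized classes. It is the starting point of the index theorems in \cite{P16}, and we know of no proof other than the original one. We prove it under a weaker hypothesis.\\

\noindent{\bf Theorem \ref{tmain}} {\it Suppose that an $\Ad$-invariant isotropic submanifold $O\subset G$ acts cleanly on $M$, for instance non-degenerately in the sense of \cite{P14}. Then the residues (\ref{odd}) and (\ref{even}) define a map $\pi^!_G$ for which the following square commutes:}
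\begin{equation}\label{square}
\vcenter{\xymatrix{
HP^\bullet(\Bc)\ar[r]^-{E^*} & HP^{\bullet+1}(\Ac)\\
HP^\bullet_\tp(\Cc)_{[O]}\ar[u]^{\tau_*}\ar[r]^-{\pi^!_G} & HP^{\bullet+1}_\tp(\Ac)_{[\pi^*O]}\ar[u] }}
\end{equation}

The hard part of the original proof is the study of $\Tr(PU_gQ^{-z})$ in Lemma 5.2 and Proposition 5.3 of \cite{P14}. There the phase is linearized only in the directions normal to the fixed points. A second oscillating factor remains, whose derivatives raise the order of the symbols. It is controlled by trading powers of the normal variable against derivatives in the remainder of a Taylor expansion. The continuation must also be shown to depend smoothly on $g$.

We remove that factor altogether. If $y=0$ is the fixed manifold, the displacement $wg-w$ equals $Ly$ for an injective matrix $L$. Taking $q=L^{\mathsf T}\xi$ as part of a new covariable turns the \emph{whole} phase into $\langle y,q\rangle$. The groupoid variables can then be integrated against the cocycle before any continuation is made, and the Taylor remainder is estimated directly. On the algebraic side we filter tensors by their total order. One explicit homotopy then replaces the results on completed complexes which \cite{P14} quotes from \cite{P09}. No complex of log-polyhomogeneous operators is needed.

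Several ingredients are borrowed. The trace map, its renormalization by a finite part and the resulting commutators are Perrot's, and Proposition \ref{pexc} is a direct version of his method \cite[\S2]{P09}. The homotopy is the Cartan formula of Cuntz and Quillen \cite{CQ95}. The change of covariable is Kuranishi's device, familiar from the coordinate invariance of the calculus \cite{H71}. For a single transformation, simple poles under a clean intersection hypothesis go back to Guillemin \cite{Gu}, and Dave \cite{Da} treated finite groups by stationary phase. We quote without proof only the standard pseudodifferential calculus, one elementary fact on distributions, and the two theorems of Cuntz and Quillen needed to define $E^*$.

Sections \ref{sconv} and \ref{scyc} fix the notation. Section \ref{sexc} contains the algebra and the definition of $\tau_*$. Section \ref{sres} contains the analysis and the proof of the theorem.

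\section{Convolution algebras}\label{sconv}

The groupoid $G\rightrightarrows B$ is Hausdorff, with range and source maps $r,s$. We fix a smooth Haar system, so that $\Cc$ is $\cinfc(G)$ under convolution. The fibres $M_b$ of $\pi$ have dimension $d$. The action is on the right, and $(U_gf)(w)=f(wg)$ for $w\in M_{r(g)}$.

Let $\Ec_j$ be the space of smooth families $g\mapsto e(g)$ of classical pseudodifferential operators of order $\leq -j$ on $M_{r(g)}$, with kernel compactly supported in all variables. The product is given by
$$
(ee')(g)\,U_g=\int_{g_1g_2=g}e(g_1)U_{g_1}\,e'(g_2)U_{g_2}\ .
$$
Then $\Ec=\Ec_0$ and $\Bc=\Ec_1$. The leading symbol $\varpi:\Ec\to\Ac$ identifies $\Ec/\Bc$ with the convolution algebra of the action groupoid $S^*_\pi M\rtimes G$, where $S^*_\pi M$ is the vertical cosphere bundle.

We use the symbol calculus with smooth parameters \cite[\S18.1]{H}. Its asymptotic formulas for a product and for conjugation by a diffeomorphism share the following property:
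\begin{center}
$(*)$\quad a term which lowers the degree by $j$ contains at most $2j$ derivatives\\ of the given symbols.
\end{center}

\begin{definition}
A linear map $\si:\Ac\to\Ec$ is \emph{local} if, in every chart, the component of degree $-j$ of the complete symbol of $\si(a)(g)$ is obtained from $a(\cdot,g)$ by a differential operator of order $\leq 2j$ depending smoothly on $g$.
\end{definition}
The usual quantization $\si(a)(g)=\sum_\nu\chi_\nu\Op_\nu(a(\cdot,g))\chi_\nu$, built from fibred charts and a partition of unity $\sum\chi_\nu^2=1$, is a local splitting of $\varpi$ by $(*)$.

A \emph{holomorphic symbol of order} $m$ is a function $u(z;w,\xi)$, entire in $z$ and smooth in $(w,\xi)$, with a classical expansion $u\sim\sum_{\nu\leq m}u_\nu$. Here $u_\nu$ is entire in $z$ and homogeneous of degree $\nu-z$ in $\xi\neq0$. The symbol estimates are locally uniform in $(z,w)$, and $w$ may include parameters. A \emph{holomorphic family of order} $m$ is a family of operators $P(z)$ given in charts by such symbols, up to a smooth kernel entire in $z$. The calculus applies to these families.

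If $P(0)=0$, then $P(z)/z$ is again a holomorphic family of order $m$. Indeed each homogeneous component can be divided by $z$. The maximum principle on a small circle bounds the remainders, with a loss that is absorbed by expanding one term further.

Finally, fix a smooth family $Q_b$ of positive elliptic invertible operators of order one on the fibres. As in \cite{P14}, its complex powers \cite{Se} are made properly supported by a smoothing correction, which we choose to vanish at $z=0$. Such corrections will affect no residue. All we use is that $Q^{-z}$ is a properly supported holomorphic family of order $0$ with $Q^0=1$. We put $\ln Q=-\frac{d}{dz}Q^{-z}|_{z=0}$.

\section{Cyclic cohomology}\label{scyc}

For an algebra $A$, let $TA=\bigoplus_{n\geq1}A^{\otimes n}$. The kernel $JA$ of the multiplication $TA\to A$ is the ideal generated by the elements $\omega(a,a')=aa'-a\otimes a'$. The complex $X(TA)$ consists of two copies of $TA$, spanned by the \emph{even words} $a_1\otimes\ldots\otimes a_n$ and the \emph{odd words} $\natural(a_1\otimes\ldots\otimes a_{n-1}\dd a_n)$. If $\la$ moves the last letter of a word to the front, the boundary is
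\begin{equation}\label{bd}
\partial=\sum_{j=1}^n\la^{n-j}\ \ \mbox{on even words},\qquad \partial=1-\la\ \ \mbox{on odd words}.
\end{equation}
A word with $\dd$ on its $j$-th letter stands for the odd word obtained by applying $\la^{n-j}$. Any linear map $f$ between algebras acts letter by letter and gives a chain map $f_*$.

Put $X_l=(JA)^l\oplus\natural\big((JA)^l\dd A\big)$. By a \emph{cochain} on $X(TA)$, or on a subcomplex, we mean a linear form which vanishes on the elements of $X_l$ for some $l$. A cochain on a subcomplex always extends to $X(TA)$. The two theorems of Cuntz and Quillen are as follows.
\begin{itemize}
\item The cochains on $X(TA)$ form a complex with cohomology $HP^\bullet(A)$ \cite{CQ95}.
\item For any extension $(E)$, restriction of cochains from $\ker\varpi_*\subset X(T\Ec)$ to $X(T\Bc)$ is an isomorphism in cohomology \cite{CQ97}.
\end{itemize}
The map $E^*$ is the resulting connecting map. Thus, if a cochain $\rho$ on $X(T\Ec)$ satisfies $\rho\partial=\psi\varpi_*$, then $E^*[\rho|_{X(T\Bc)}]=[\psi]$.

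A subset $O\subset G$ is \emph{isotropic} if $r=s$ on it, and $\Ad$-\emph{invariant} if it is stable under conjugation. For such a set let $O^{(n)}\subset G^n$ consist of the composable tuples whose product lies in $O$. It is stable under cyclic permutations. If $O$ is a submanifold then so is $O^{(n)}$, because multiplication is a submersion.

\begin{definition}[\cite{P14}]
A cochain $\varphi$ on $X(T\Cc)$ is \emph{topological} if its restrictions $\varphi^+_n$ and $\varphi^-_n$ to even and odd words of length $n$ are distributions on $G^n$ of order $\leq k$, with $k$ independent of $n$. It is \emph{localized at} $O$ if moreover $\varphi^\pm_n$ is supported in $O^{(n)}$. The cohomology of localized cochains is $HP^\bullet_\tp(\Cc)_{[O]}$.
\end{definition}
The same definition applies to $\Ac$. We write $\pi^*O$ for the set of isotropic arrows of $S^*_\pi M\rtimes G$ lying over $O$. A cochain localized there is a fortiori localized on the full preimage of $O$.

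\section{Excision}\label{sexc}

For $N\geq1$, let $F_N\subset X(T\Ec)$ be the subcomplex spanned by the words with letters $e_i\in\Ec_{j_i}$ and $j_1+\ldots+j_n\geq N$. In particular $F_1=\ker\varpi_*$.

\begin{lemma}\label{lhom}
For any linear splitting $\si$ of $\varpi$ there is an odd linear map $H$ on $X(T\Ec)$ which preserves every $F_N$ and satisfies
\begin{equation}\label{hom}
1-\si_*\varpi_*=\partial H+H\partial\ .
\end{equation}
If a cochain $c$ vanishes on some $F_N$, then $c\si_*$ and $cH$ are cochains.
\end{lemma}
{\it Proof:} Put $f_\theta=(1-\theta)\si\varpi+\theta$ and $\dot f=1-\si\varpi$. On words of length $n$ let
$$
D_i=\int_0^1f_\theta\otimes\ldots\otimes\dot f\otimes\ldots\otimes f_\theta\;d\theta\ ,
$$
with $\dot f$ in position $i$. Then $\sum_iD_i=1-\si_*\varpi_*$ and $\la D_i=D_{i+1}\la$, with indices modulo $n$. Define $H=D_n$ on odd words and $H=\sum_{1\leq i<j\leq n}\la^{n-j}D_i$ on even words. The sums telescope, and one finds
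$$
\begin{array}{lll}
\mbox{on even words:}& H\partial=\sum_i\la^{n-i}D_i\ ,& \partial H=\sum_i(1-\la^{n-i})D_i\ ,\\[1mm]
\mbox{on odd words:}& H\partial=\sum_{i<n}(D_i-\la^{n-i}D_n)\ ,& \partial H=\sum_i\la^{n-i}D_n\ .
\end{array}
$$
This gives (\ref{hom}). The maps $f_\theta$ and $\dot f$ are scalar on $\Bc$, so $H$ preserves $F_N$.

Let $\Rc\subset T\Ec$ be the ideal generated by $\Bc$, and $I=J\Ec+\Rc$. Suppose that $c$ vanishes on $X_l$ and on $F_N$. Since $I^{l+N}\subset(J\Ec)^l+\Rc^N$, it vanishes on $I^{l+N}\oplus\natural(I^{l+N}\dd\Ec)$. The maps $\si$ and $f_\theta$ are multiplicative modulo $\Bc$, so $\si_*$ and $f_{\theta*}$ send each generator $\omega$ into $I$. Hence $c\si_*$ vanishes on $X_{l+N}$.

Each term of $H$ marks at most two letters, with $\dot f$ and $\dd$, and applies $f_\theta$ to the others. Apply $H$ to a product containing $l+N+2$ factors $\omega$, and group the terms according to the factors which carry the marks. In each group at least $l+N$ factors are simply replaced by $f_{\theta*}\omega\in I$. Hence $cH$ vanishes on $X_{l+N+2}$. \cqfd\\

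By (\ref{hom}), $H$ contracts the complex of cochains on $F_1$ which vanish on $F_N$. Restriction from $F_1$ to $F_N$ is therefore an isomorphism in cohomology, so \emph{a cocycle on $F_N$ defines a class in $HP^\bullet(\Bc)$}. This is the identification used in \cite{P09,P14}. It is made there by restriction from $F_1$ to subcomplexes $F^m_{\Rc}$, and these lie in $F_N$ for $m\geq 2N$.

\begin{proposition}\label{pexc}
Let $\rho$ be a cochain on $X(T\Ec)$ whose coboundary $c=\rho\partial$ vanishes on $F_N$. Then $E^*[\rho|_{F_N}]=[c\si_*]$ for every linear splitting $\si$. For a second splitting $\si'$ one has
\begin{equation}\label{trans}
c\si'_*-c\si_*=(cH\si'_*)\,\partial\ .
\end{equation}
\end{proposition}
{\it Proof:} The cochain $\rho-cH$ agrees with $\rho$ on $F_N$. By (\ref{hom}) its coboundary is $c\si_*\varpi_*$. It is thus a cocycle on $F_1$ representing $[\rho|_{F_N}]$, and the first claim is the definition of $E^*$. For the second, compose (\ref{hom}) with $c$ and $\si'_*$. \cqfd\\

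We now recall the traces to which this will be applied.

\begin{definition}[\cite{P14}]
A \emph{generalized connection} is a family of operators $h(b,b'):\cinfc(M_{b'})\to\cinfc(M_b)$ with $h(b,b)=1$, given by a properly supported, locally finite sum of terms $f\kappa^*$. In each term, $\kappa(b,b')$ is a smooth family of diffeomorphisms from open subsets of $M_b$ to open subsets of $M_{b'}$, equal to the identity when $b=b'$, and $f$ is smooth with compact support in the domain of $\kappa$.
\end{definition}
Fibred charts and a partition of unity provide such an $h$, and we fix any one. If it is only given near the diagonal of $B\times B$, we extend it by a cutoff, which localized cochains do not detect.

For a word $e_1\otimes\ldots\otimes e_n$ and $t=(g_1,\ldots,g_n)\in G^n$, put
$$
E_i=e_i(g_i)\,U_{g_i}\,h(s(g_i),r(g_{i+1}))\ ,\qquad g_{n+1}=g_1\ .
$$
For $1\leq j\leq n+1$, let $Z_j=Z_j(z)$ send this word to the function
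\begin{equation}\label{Z}
t\ \mapsto\ \Tr\big(E_1\cdots E_{j-1}\,Q^{-z}\,E_j\cdots E_n\big)\ ,
\end{equation}
where $Q$ acts on the appropriate fibre. Set $Z=Z_1$ on even words and $Z=Z_n$ on odd words.

Choose one summand in each copy of $h$, and move the diffeomorphisms to the right. By pseudolocality and the invariance of the calculus, the operator in (\ref{Z}) is a finite sum of \emph{elementary families}
$$
A_t(z)=P_t(z)\,\kappa_t^*+S_t(z)\ ,
$$
by which we mean the following.
\begin{itemize}
\item $\kappa_t$ is a smooth family of diffeomorphisms between open subsets of $M_{r(g_1)}$. It is $w\mapsto wg_1\cdots g_n$ when $t$ is composable with isotropic product.
\item $P$ is a holomorphic family of order $m\leq0$, compactly supported within the domain of $\kappa$. For the words spanning $F_N$ one can take $m=-N$.
\item $S$ has a smooth compactly supported kernel, entire in $z$.
\end{itemize}
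If $K_t(z;w,w')$ is the kernel of $P_t(z)$, then
\begin{equation}\label{ker}
\Tr\big(P_t(z)\kappa_t^*\big)=\int K_t(z;\kappa_t(w),w)\,dw\ .
\end{equation}
For $\re z>m+d+k$ this kernel is $C^k$ in all variables. The trace is then a compactly supported $C^k$ function of $t$, holomorphic in $z$. We let $\la$ and $\partial$ act on functions of $t$ as they do on tensors.

\begin{lemma}\label{lZ}
Let $\re z>d+k$. If a topological cochain $\varphi$ of order $\leq k$ vanishes on $X_l$, so does $\varphi Z(z)$. On words of length $n$,
\begin{equation}\label{defect}
Z\partial-\partial Z=\begin{cases}Z_{n+1}-Z_n&\mbox{if the word is odd,}\\ \sum_{1\leq i<j\leq n}\la^{n-j}(Z_{i+1}-Z_i)&\mbox{if it is even.}\end{cases}
\end{equation}
\end{lemma}
{\it Proof:} Let $\mu_i$ multiply the letters $i$ and $i+1$ of a word. On $C^k_c$ functions it is convolution in $(g_i,g_{i+1})$. Since $h(b,b)=1$, it commutes with $Z$ whenever $Q^{-z}$ does not separate these two letters. Now $X_l$ is spanned by the images of words under operators $(\mu_{i_1}-1)\cdots(\mu_{i_l}-1)$, taken on disjoint pairs of letters not containing the letter with $\dd$. These operators commute with $Z$. The composite of $\varphi$ with any of them is a distribution of order $\leq k$ vanishing on decomposable functions, hence is zero. This proves the first claim.

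Cyclicity of the trace gives $Z_{n+1}=Z_1$ and $\la Z_j=Z_{j+1}\la$. By (\ref{bd}), the left side of (\ref{defect}) is then $Z_1-Z_n$ on odd words and $\sum_j\la^{n-j}(Z_j-Z_1)$ on even words. \cqfd\\

Let $N>d+k$. On $F_N$ the form $\varphi Z(z)$ is holomorphic up to and including $z=0$. Its value there is the pairing of $\varphi$ with $\Tr(E_1\cdots E_n)$, which is the cochain $\tau_\varphi$ of \cite{P14}. All the $Z_j(0)$ coincide on $F_N$, so (\ref{defect}) gives $\tau_{\varphi\partial}=\tau_\varphi\partial$. The map $\tau_*$ in (\ref{square}) is $[\varphi]\mapsto[\tau_\varphi]$.

\section{The residue formula}\label{sres}

From now on $O$ is an $\Ad$-invariant isotropic submanifold. For $g\in O$, let $M^g\subset M_{r(g)}$ be the fixed point set.

\begin{definition}
The action of $O$ is \emph{clean} if the following hold.\\
i) $M^g$ is a union of submanifolds depending smoothly on $g$. That is, near each pair $(g,w)$ with $w\in M^g$ there are fibre coordinates $(x,y)$, smooth in $g\in O$, in which $M^g=\{y=0\}$.\\
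ii) $T_wM^g=\ker(1-dg_w)$ at every fixed point.
\end{definition}
Non-degeneracy in \cite{P14} asks for i) and for an invariant complement of $T_wM^g$ on which $1-dg_w$ is invertible. This implies ii). The converse fails for the shear $(x,y)\mapsto(x+y,y)$. We assume that the action is clean.

All our zeta-functions will be reduced to the following integral.

\begin{lemma}\label{lmodel}
Let $u(z;y,p,q)$ be a holomorphic symbol of order $m$ in the covariable $(p,q)\in\rr^{d_0}\times\rr^{d_1}$, supported in a fixed compact set of points $y\in\rr^{d_1}$. Then
$$
(2\pi)^{-d_1}\iiint e^{\ii\langle y,q\rangle}\,u(z;y,p,q)\,dy\,dq\,dp\qquad(\re z\gg0)
$$
extends meromorphically to $\cc$ with at most simple poles. Its residue at $0$ is
$$
\sum_{|\al|\leq m+d_0}\frac{\ii^{|\al|}}{\al!}\int_{|p|=1}\partial_y^\al\partial_q^\al u_{|\al|-d_0}(0;0,p,0)\,dp\ .
$$
\end{lemma}
{\it Proof:} Write $u=\sum_{|\al|<l}\frac{q^\al}{\al!}\partial_q^\al u(z;y,p,0)+u'$, and integrate in $y$ first. Suppose that $\beta=m-l-\re z<-d_0$. As $\beta$ is negative, every $y$-derivative of $u'$ is $O(|q|^l\langle p\rangle^\beta)$, where $\langle p\rangle=(1+|p|^2)^{1/2}$. Integration by parts bounds $\int e^{\ii\langle y,q\rangle}u'\,dy$ by a multiple of $\langle q\rangle^{-d_1-1}\langle p\rangle^\beta$, locally uniformly in $z$. So $u'$ contributes a holomorphic function on $\re z>m+d_0-l$.

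By Fourier inversion, the term of index $\al$ contributes
$$
\frac{\ii^{|\al|}}{\al!}\int\partial_y^\al\partial_q^\al u(z;0,p,0)\,dp\ .
$$
The integrand is a holomorphic symbol in $p$. A component of degree $\nu-z$ has integral over $|p|\geq1$ equal to $(z-\nu-d_0)^{-1}$ times its integral over the unit sphere, and the remainder after enough components is integrable. If $d_0=0$ there is no pole. Since $l$ is arbitrary, the lemma follows. \cqfd

\begin{lemma}\label{lzeta}
Let $A=P\kappa^*+S$ be an elementary family, and $\phi$ a distribution of order $\leq k$ on $G^n$ supported in $O^{(n)}$. Then $\langle\phi,\Tr A(z)\rangle$ extends meromorphically to $\cc$ with at most simple poles.

Its residue at $0$ is obtained by applying distributions of order $\leq3k+2d$ to the components of degree $\geq-d-k$ of the complete symbol of $P(0)$. These distributions are supported on pairs $(t,\xi)$ such that $t\in O^{(n)}$ and $\xi$ is a non-zero covector fixed by $g_1\cdots g_n$.
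\end{lemma}
{\it Proof:} The term $S$ contributes an entire function. By a partition of unity we may insert in (\ref{ker}) a cutoff $\chi(t,w)$ supported near a point $(t_0,w_0)$ with $t_0\in O^{(n)}$. If $w_0$ is not fixed by $\kappa_{t_0}$, the kernel is evaluated off the diagonal and the contribution is entire.

Otherwise choose coordinates $t=(t',t'')$ with $O^{(n)}=\{t''=0\}$. By i) there are fibre coordinates $w=(x,y)\in\rr^{d_0}\times\rr^{d_1}$ in which, for $t''=0$, the fixed set of $\kappa_t$ is $\{y=0\}$. If $v$ is the symbol of $P$, the contribution is, up to an entire function,
$$
(2\pi)^{-d}\Big\langle\phi\,,\iint e^{\ii\langle\kappa_t(w)-w,\,\xi\rangle}\,\chi(t,w)\,v(z;t,\kappa_t(w),\xi)\,d\xi\,dw\Big\rangle\ .
$$
The displacement vanishes on $\{y=0,\ t''=0\}$, so
$$
\kappa_t(w)-w=Ly+L't''
$$
for smooth matrix functions $L,L'$ of $(t,w)$. On this set $d\kappa_t-1=(0,L)$, so $L$ is injective there by ii). Complete $L$ to a square matrix $W=(L_0,L)$, invertible near $(t_0,w_0)$, and change the covariable to $(p,q)=W^{\mathsf T}\xi$. The phase becomes
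$$
\langle y,q\rangle+\langle L't'',\xi\rangle\ .
$$

A distribution of order $\leq k$ annihilates every $C^k_c$ function whose derivatives of order $\leq k$ vanish on its support \cite[Theorem 2.3.3]{H}. For $\re z\gg0$ we may therefore replace $e^{\ii\langle L't'',\xi\rangle}$ by its Taylor polynomial of degree $k$. We are left with the phase $\langle y,q\rangle$ and the amplitude
$$
u(z;t,x,y,p,q)=\frac{\chi(t,w)}{|\det W|}\;v(z;t,\kappa_t(w),\xi)\sum_{j\leq k}\frac{\ii^j}{j!}\langle L't'',\xi\rangle^j\ .
$$
This is a holomorphic symbol of order $\leq k$, compactly supported in $(t,x,y)$. The phase no longer involves $t$ or $x$, and $\langle\phi,\int u\,dx\rangle$ is a symbol to which Lemma \ref{lmodel} applies. We obtain the continuation, with simple poles, and the residue
\begin{equation}\label{local}
\frac1{(2\pi)^{d_0}}\sum_{|\al|\leq k+d_0}\frac{\ii^{|\al|}}{\al!}\Big\langle\phi\,,\int\!\!\int_{|p|=1}\partial_y^\al\partial_q^\al u_{|\al|-d_0}(0;t,x,0,p,0)\,dp\,dx\Big\rangle\ .
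\end{equation}
It involves at most $k+2(k+d)$ derivatives of components of $v$ of degree $\geq-d-k$. They are taken at points where $t''=0$, $y=0$ and $q=0$. At such points $\kappa_t(w)=w$ and $(d\kappa_t-1)^{\mathsf T}\xi=(0,q)=0$, so the covector $\xi$ is fixed. \cqfd\\

For the trivial groupoid, (\ref{local}) is the Wodzicki residue. In general it is the pairing of $\phi$ with a smooth function of $t$. Taking for $\phi$ derivatives of point masses shows that the $k$-jet of this function along $O^{(n)}$ is the residue of the $k$-jet of the trace. So it does not matter whether the residue is taken before pairing with $\phi$, as in \cite{P14}, or after.

Write $[\ln Q,E_i]=\ln Q_{r(g_i)}\,E_i-E_i\ln Q_{r(g_{i+1})}$. Following \cite{P14}, we set
\begin{multline}\label{Res}
\phi\circ\Res\big(e_1\otimes\ldots[\ln Q,e_i]\ldots\otimes e_n\big)\\
=\res\big\langle\phi\,,\Tr(E_1\cdots[\ln Q,E_i]\cdots E_n\,Q^{-z})\big\rangle\ .
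\end{multline}

\begin{proposition}\label{pres}
Let $\phi$ be as in Lemma \ref{lzeta}. The residue (\ref{Res}) exists, does not depend on the position of $Q^{-z}$, and equals the value at $z=0$ of
$$
\big\langle\phi\,,(Z_{i+1}-Z_i)(e_1\otimes\ldots\otimes e_n)\big\rangle\ .
$$
If $e_j=\si_j(a_j)$ with local maps $\si_j$, it is a distribution in $a_1\otimes\ldots\otimes a_n$ of order $\leq5k+4d$, supported in $(\pi^*O)^{(n)}$.
\end{proposition}
{\it Proof:} By linearity we keep one summand in each copy of $h$. Then $Z_{i+1}-Z_i$ is the trace of the elementary family
$$
A(z)=E_1\cdots E_{i-1}\big(E_iQ^{-z}-Q^{-z}E_i\big)E_{i+1}\cdots E_n=P(z)\kappa^*+S(z)\ .
$$
Since $A(0)=0$, the operator $P(0)$ is smoothing. Moving it into $S$, we may assume $P(0)=0$ and $S(0)=0$. Hence $A(z)=z\tilde A(z)$ with $\tilde A=\tilde P\kappa^*+\tilde S$ elementary, and
$$
\tilde A(0)=E_1\cdots[\ln Q,E_i]\cdots E_n\ .
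$$
By Lemma \ref{lzeta}, $\langle\phi,\Tr A(z)\rangle$ is regular at $0$, with value $\res\langle\phi,\Tr\tilde A(z)\rangle$. This residue depends only on $\tilde A(0)$. We may thus replace $\tilde A(z)$ by the product $\tilde A(0)$ with $Q^{-z}$ inserted anywhere, which proves the first claims.

Now let $e_j=\si_j(a_j)$. The symbol of $\tilde P(0)$ is formed from those of the $e_j$ and from fixed symbols by products, conjugations and a derivative in $z$. By $(*)$, its component of degree $-\nu$ at $(t,\xi)$ is a differential operator of order $\leq2\nu$ applied to $a_1\otimes\ldots\otimes a_n$ at the point
$$
\big(([\xi_1],g_1),\ldots,([\xi_n],g_n)\big)\ ,
$$
where $\xi_j$ is the image of $\xi$ under the diffeomorphisms standing to the left of $e_j$. For $t\in O^{(n)}$ one has $\xi_j=\xi g_1\cdots g_{j-1}$. If moreover $\xi$ is fixed by $g_1\cdots g_n$, this point lies in $(\pi^*O)^{(n)}$. Lemma \ref{lzeta} now gives the support, and the bound $(3k+2d)+2(d+k)$ on the order. \cqfd\\

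For a localized cochain $\varphi$, the notation $\varphi\circ\Res$ means (\ref{Res}) with $\phi=\varphi_n^+$ if no letter carries $\dd$, and with $\phi=\varphi_n^-\circ\la^{n-j}$ if the $j$-th letter does.

\begin{theorem}\label{tmain}
Let a Lie groupoid $G\rightrightarrows B$ act on a surjective submersion $\pi:M\to B$, and let $O\subset G$ be an $\Ad$-invariant isotropic submanifold acting cleanly. Choose $h$, $Q$ and any linear splitting $\si:\Ac\to\Ec$. For a cochain $\varphi$ localized at $O$, put
\begin{multline}\label{odd}
\pi^!_G(\varphi)\big(\natural(a_1\otimes\ldots\otimes a_{n-1}\dd a_n)\big)\\
=\varphi\circ\Res\big(\si(a_1)\otimes\ldots\otimes\si(a_{n-1})\otimes[\ln Q,\si(a_n)]\big)\ ,
\end{multline}
\begin{multline}\label{even}
\pi^!_G(\varphi)(a_1\otimes\ldots\otimes a_n)\\
=\sum_{1\leq i<j\leq n}\varphi\circ\Res\big(\si(a_1)\otimes\ldots[\ln Q,\si(a_i)]\ldots\dd\si(a_j)\ldots\otimes\si(a_n)\big)\ .
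\end{multline}
a) If $\varphi$ is a cocycle, then $\pi^!_G(\varphi)$ is a cocycle representing $E^*\tau_*[\varphi]$.\\
b) If $\si$ is local, then $\pi^!_G(\varphi)$ is topological and localized at $\pi^*O$. The induced map on localized cohomology is the same for all local splittings, and the square (\ref{square}) commutes.
\end{theorem}
{\it Proof:} Let $\varphi$ have order $\leq k$, and let $N>d+k$. By Lemma \ref{lzeta}, $\varphi Z(z)$ continues meromorphically on each word. Let $R\varphi$ be the constant term of its Laurent series at $0$. By Lemma \ref{lZ} it is a cochain on $X(T\Ec)$, and it equals $\tau_\varphi$ on $F_N$. Therefore
$$
c_\varphi=(R\varphi)\partial-R(\varphi\partial)
$$
is a cochain which vanishes on $F_N$ and satisfies $c_{\varphi\partial}=-c_\varphi\partial$. It is the constant term of $\varphi(Z\partial-\partial Z)$. So (\ref{defect}) and Proposition \ref{pres} give
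$$
c_\varphi\,\si_*=\pi^!_G(\varphi)\ .
$$
If $\varphi$ is a cocycle then $c_\varphi=(R\varphi)\partial$, and a) is Proposition \ref{pexc} with $\rho=R\varphi$.

Let $\si$ be local. The cochain $c_\varphi\si_*$ is topological and localized by Proposition \ref{pres}. Since $c_{\varphi\partial}=-c_\varphi\partial$, the map $\pi^!_G$ descends to localized cohomology, and (\ref{square}) commutes by a). Let $\si'$ be another local splitting. Up to cyclic permutations, $H\si'_*$ acts on each letter by one of the local maps $(1-\theta)\si+\theta\si'$ and $\si'-\si$, and its dependence on $\theta$ is polynomial. So $c_\varphi H\si'_*$ is also localized, and (\ref{trans}) shows that the two splittings give the same localized class. \cqfd

\begin{remark}
\textup{In \cite{P14} the formulas are stated for any continuous splitting, as cocycles on $X(T\Ac)$. This is covered by a). For such a splitting, (\ref{local}) shows that the cocycle has continuous components, as does the cochain in (\ref{trans}) which joins it to the localized one.}

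\textup{The cocycle itself need not be localized, so locality cannot be dropped from b). Let $G=\zz$ act trivially on the flat $2$-torus. Take $O=\{0\}$, the canonical trace $\varphi$, $Q=(1+\Delta)^{1/2}$ and}
$$
\si(a)(g)=\Op\big(a(\cdot,g)\big)+\Op\big(|\xi|^{-1}a(\cdot,g-1)\big)\ .
$$
\textup{For $a$ supported at $g=-1$ and $a'$ at $g=0$, the value $\pi^!_G(\varphi)(\natural\,a\,\dd a')$ is a non-zero multiple of $\int_{S^*M}a\;\xi\cdot\partial_wa'$, although $-1\notin O$.}
\end{remark}

\end{document}
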